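\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Cov}{\mathcal C}

\begin{document}

\title{Generating the Thermal Quantum Fisher Information\\
from One-Body Reduced Density Matrix Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Fisher information (QFI) of a pure ground state is known to be generated by the universal functional of the one-body reduced density matrix (1-RDM). For a mixed state, that construction returns the covariance, which does not witness entanglement. Here we show that the equilibrium functional generates the full QFI matrix at every temperature, once a single probe particle is included. Derivatives with respect to the coupling strengths, taken at $K$ polarizations of the probe and combined with explicit universal weights, give the QFI matrix with relative error at most $4/(K-5)$. The bound holds for bosons and fermions and does not depend on the interaction, the particle number, or the temperature. For pure states the formula is exact and reduces to the known one. We prove that the order $1/K$ cannot be improved by other polarizations, by sum rules, or by nonlinear processing. For reconstruction from the first $K$ Matsubara susceptibilities we also find the sharp constant: the smallest possible worst-case error is asymptotic to $1/(2K)$.
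\end{abstract}

\maketitle

\textit{Introduction.---} The quantum Fisher information (QFI) sets the precision with which a quantum state can sense a phase~\cite{BC}, and a large QFI certifies multipartite entanglement~\cite{PS,Hyllus,Toth}. Both properties hold for mixed states, and this makes the QFI useful for real many-body systems. For mixed states, however, the QFI is hard to obtain. It is not an expectation value, and its definition involves all the eigenvalues and eigenvectors of the density matrix.

In thermal equilibrium, the QFI follows exactly from the dynamical response at all real frequencies or times~\cite{Hauke,Shitara,Costa}. Equilibrium averages have mainly provided bounds. The quantum variance of Fr\'erot and Roscilde, built from the variance and the static susceptibility, fixes the QFI within a factor of $3$~\cite{FR}. The Wigner-Yanase skew information fixes it within a factor of $2$~\cite{Luo}. Very recently, Huo found the sharp bounds implied by the variance, the susceptibility, and the $f$-sum rule, and constructed a convergent hierarchy of brackets from Matsubara susceptibilities~\cite{Huo}. There are also convergent bounds that are polynomial in the density matrix, with a rate that depends on its spectrum~\cite{Rath}. To our knowledge, it has remained open how many equilibrium data guarantee a prescribed relative accuracy for all systems at once.

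Functional theory offers a different route. The theory of the one-body reduced density matrix (1-RDM) $\bm\gamma$ replaces the many-body state by a universal functional of $\bm\gamma$~\cite{Gilbert,Levy}. Benavides-Riveros, Wasak, and Recati showed that the derivatives of this functional with respect to the coupling strengths generate the QFI matrix (QFIM) of pure ground states~\cite{BWR}. Their argument uses the fact that the QFIM of a pure state is four times a covariance matrix. At nonzero temperature, entanglement quantifiers are still implicit functionals of reduced variables~\cite{RR}, but this generating relation fails. We will see that it can be wrong by a factor of the order of the particle number.

In this work we remove the restriction to pure states. We add one probe particle and differentiate the equilibrium functional with respect to its coupling to the system. This leads to two results: (i) \textit{the 1-RDM functional generates the QFIM at every temperature, with a universal relative error $O(1/K)$ when $K$ polarizations of the probe are used}, and (ii) \textit{no reconstruction from $K$ such data, or from $K$ Matsubara susceptibilities, converges faster}. For the Matsubara data we determine the optimal error including its leading constant.

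We first introduce the thermal functional and recall the mixed-state QFIM. We then state the generating formula, discuss its optimality, and apply it to a Bose-Hubbard model. Complete proofs are given in the Supplemental Material (SM), which follows the conclusion.

\textit{Hamiltonian and probe.---} Consider $N\geq1$ bosons or fermions in a finite number of orbitals (more than $N$ for fermions). Let $\hat J_a$ be a basis of the traceless Hermitian one-body operators. Up to a constant, any Hamiltonian with two-body interactions can be written as
\begin{equation}
\hat H=\sum_a h_a\hat J_a+\hat W,\qquad
\hat W=\frac12\sum_{ab}u_{ab}\{\hat J_a,\hat J_b\}.
\end{equation}
The real couplings $u_{ab}$ are treated as independent variables. The probe is one distinguishable particle in a double well, with Pauli operators $\hat\sigma_{x,y,z}$. It interacts with the system through the two-body term
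\begin{equation}
\hat V=\hat\sigma_x\sum_a g_a\hat J_a .
\end{equation}
All derivatives will be taken at $\bm g=0$, so the probe does not change the state under study.

\textit{Thermal one-body reduced-density-matrix functional theory.---} We represent the 1-RDM by $\gamma_a=\Tr[\rho\hat J_a]$. At temperature $T=1/\beta>0$, the constrained search reads
\begin{equation}\label{F0}
\F[\bm\gamma;\bm u]=\min_{\rho\to\bm\gamma}\Tr\big[\rho\,(\hat W+T\ln\rho)\big].
\end{equation}
Throughout, $\bm\gamma$ is any 1-RDM whose occupation numbers are positive and, for fermions, smaller than one. Sutter and Giesbertz proved that these are exactly the equilibrium 1-RDMs: each comes from the Gibbs state of a unique $\bm h$, and this state $\rho[\bm\gamma]$ is the minimizer in Eq.~\eqref{F0}~\cite{SG}.

The same search defines the functional of the system together with the probe,
\begin{equation}\label{F1}
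\F[\bm\gamma,y;\bm u,\bm g]=\min_{\rho\to(\bm\gamma,y)}\Tr\big[\rho\,(\hat W+\hat V+T\ln\rho)\big].
\end{equation}
Here the polarization $y$ fixes the 1-RDM of the probe through $\langle\hat\sigma_z\rangle=\tanh y$ and $\langle\hat\sigma_x\rangle=\langle\hat\sigma_y\rangle=0$. This functional is static, and it is universal in the usual sense of being independent of $\bm h$.

\textit{Quantum Fisher information of mixed states.---} Let $\rho[\bm\gamma]=\sum_np_n|n\rangle\langle n|$ and $\delta\hat J_a=\hat J_a-\gamma_a$. The QFIM for the rotations $\exp(i\sum_a\phi_a\hat J_a)$ is~\cite{BC}
\begin{equation}
\M_{ab}[\bm\gamma]=2\sum_{nm}\frac{(p_n-p_m)^2}{p_n+p_m}
\Re\langle n|\delta\hat J_a|m\rangle\langle m|\delta\hat J_b|n\rangle .
\end{equation}
We use the standard spectral measure (see, e.g., Ref.~\cite{Huo})
\begin{equation}
S_{ab}=\sum_{nm}\frac{p_n+p_m}{2}
\Re\langle n|\delta\hat J_a|m\rangle\langle m|\delta\hat J_b|n\rangle\;\delta_{x_{nm}},
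\qquad x_{nm}=\frac12\Big|\ln\frac{p_n}{p_m}\Big| .
\end{equation}
The covariance matrix and the QFIM are then
\begin{equation}\label{CM}
\Cov=\int dS(x),\qquad \M=4\int\tanh^2\!x\;dS(x).
\end{equation}
The measure $S$ takes values in the positive semidefinite matrices, so every inequality between functions of $x$ gives a matrix inequality. The generating relation of Ref.~\cite{BWR} produces $4\Cov$. The task is to generate the missing factor $\tanh^2x$.

\textit{Generation of the thermal QFIM.---} Our basic object is the following combination of derivatives of Eq.~\eqref{F1}, taken at fixed $(\bm\gamma,y)$ and at $\bm g=0$:
\begin{equation}\label{Ddef}
\D_{ab}(y)=\frac{\tanh y}{y}\left(\frac{\partial\F}{\partial u_{ab}}-\gamma_a\gamma_b\right)
+T\,\frac{\partial^2\F}{\partial g_a\partial g_b}.
\end{equation}
The bracket equals $\Cov_{ab}$. As shown in Sec.~S1, the second term removes its incoherent part:
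\begin{equation}\label{Dspec}
\D(y)=\int d(x,y)\,dS(x),\qquad
d(x,y)=\int_0^1\frac{\cosh ty}{\cosh y}\left(1-\frac{\cosh tx}{\cosh x}\right)dt .
\end{equation}
At $y=0$ the probe is not needed, since $\D(0)=\Cov-T(\nabla^2_{\bm\gamma}\F)^{-1}$ is the quantum variance of Ref.~\cite{FR}. The dependence on $y$ supplies the remaining information. This is our central result.

(i) \textit{Let $K\geq8$ and let $y_1,\dots,y_K$ be any distinct points of $[0,K/8]$. There are explicit real weights $\kappa_j$, depending only on these points and satisfying $\sum_j\kappa_j\tanh(y_j)/y_j=1$, such that}
\begin{equation}\label{MK}
\M^{(K)}[\bm\gamma]=4\sum_{j=1}^K\kappa_j\,\D(y_j)
\end{equation}
\textit{obeys the matrix inequalities}
\begin{equation}\label{main}
(1-\varepsilon_K)\,\M\;\leq\;\M^{(K)}\;\leq\;(1+\varepsilon_K)\,\M,
\qquad \varepsilon_K=\frac{4}{K-5},
\end{equation}
\textit{for all $\bm\gamma$, $\bm u$, $T$, and $N$, for any number of orbitals, and for both statistics.}

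In particular, $\M=\lim_{K\to\infty}\M^{(K)}$ is an exact generating formula. The error is relative to the QFIM itself, so it remains controlled when thermal fluctuations make $\Cov$ much larger than $\M$. It is also uniform in the system size, so Eq.~\eqref{main} passes to QFI densities in the thermodynamic limit. At each order, the lower bound $\M^{(K)}/(1+\varepsilon_K)$ can be inserted into the entanglement criteria of Refs.~\cite{PS,Hyllus,Toth,Costa}.

The proof is in Secs.~S2 and S3, where the weights are given by Eqs.~\eqref{ck}, \eqref{cauchy}, and \eqref{kappa}. The strategy of approximating a target kernel by accessible kernels is that of Backus and Gilbert~\cite{BG,HLT}. The difficulty here is that the approximation must hold in relative terms on the whole half-line, while $\tanh^2x$ has double poles and the kernels $d(x,y)$ have only simple ones.

\textit{Lowest order and zero temperature.---} A useful estimate follows already from the curvature of $\D$ at $y=0$. In Sec.~S1 we prove that
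\begin{equation}\label{low}
\tfrac{11}{21}\,\mathcal U\leq\M\leq\mathcal U,\qquad
\mathcal U=-36\,\D(0)-60\,\D''(0).
\end{equation}
One additional static quantity thus lowers the guaranteed factor from $3$ to $21/11$, which is also below the factor $2$ of the skew information.

As $T\to0$ at fixed $\bm\gamma$, the state $\rho[\bm\gamma]$ tends to the ensemble of largest entropy among those that minimize $\Tr[\rho\hat W]$ under the constraint $\rho\to\bm\gamma$. The matrices $\D(y)$ and $\M$ converge, and Eqs.~\eqref{main} and \eqref{low} hold in the limit (Sec.~S1). They therefore also cover this ensemble when ground states are degenerate. If the limit is pure, as for a nondegenerate ground state, then $\D(y)=\Cov\tanh(y)/y$ and
\begin{equation}
\M^{(K)}=\mathcal U=4\Cov=\M\qquad\text{for every }K .
\end{equation}
This is the generating relation of Ref.~\cite{BWR}, in our normalization of the couplings.

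\textit{Optimality.---} Could a better choice of data converge faster? We fix one generator $\hat A=\sum_an_a\hat J_a$, so that $\M$, $\Cov$, $\D$, and $S$ are scalars. We enlarge the admissible data in two ways. First, we allow complex $y$ with $\cosh y\neq0$ in Eq.~\eqref{Dspec}. This includes the Matsubara susceptibilities $\chi_n=\int_0^\beta d\tau\cos(2\pi nT\tau)\langle\delta\hat A(\tau)\delta\hat A\rangle$, because
\begin{equation}
\D(0)=\Cov-T\chi_0,\qquad \D(i\pi n)=-T\chi_n\quad(n\geq1).
\end{equation}
Second, we allow any fixed finite set of the sum rules $\int x^{2r}dS$ and $\int x^{2r-1}\tanh x\,dS$, $r\geq1$. The $f$-sum rule is one of them.

By a \textit{reconstruction} we mean any function, linear or not, of the chosen values of $\D$, of these sum rules, and of $\Cov$, $\bm\gamma$, $\hat A$, $N$, and $T$. Let $\varepsilon^*$ be the infimum, over all reconstructions, of the worst-case relative error in $\M$. In Secs.~S4--S6 we prove the following.

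(ii) \textit{There is an absolute constant $c>0$ such that, for any $K$ real or complex points $y_j$,}
\begin{equation}\label{lower}
\varepsilon^*\geq c/K .
\end{equation}
\textit{For the single point $y=0$ one has $\varepsilon^*=1/2$. For the data $\chi_0,\dots,\chi_K$ one has}
\begin{equation}\label{sharp}
\lim_{K\to\infty}K\varepsilon^*=\frac12 ,
\end{equation}
\textit{and this limit is attained by linear formulas that are exact for pure states.}

The order of the error in Eq.~\eqref{main} is thus optimal, although we do not claim this for the constant $4$. The value $\varepsilon^*=1/2$ means that the factor $3$ of Ref.~\cite{FR} cannot be lowered in the worst case by adding sum rules. In this sense Eq.~\eqref{low} already goes beyond all bounds based on such data, including the envelopes of Ref.~\cite{Huo}. Equation~\eqref{sharp} gives the exact limit of Matsubara hierarchies: for the tightest possible brackets, the worst-case ratio of the upper to the lower bound is $1+1/K+o(1/K)$. For a particular system, data-dependent brackets can be much narrower than this.

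High accuracy has a price. Any formula of the type \eqref{MK} with real $y_j$ and small worst-case error $\varepsilon$ has $\sum_j|\kappa_j|\geq e^{c'/\varepsilon}$, with an absolute $c'>0$ (Sec.~S5). High orders therefore require a very accurate functional, and this cannot be cured by other weights. For approximate functionals, Eq.~\eqref{low} is the natural starting point.

\textit{Two-well Bose-Hubbard model.---} For $N$ bosons in two wells, the $\hat J_{x,y,z}$ form a spin $j=N/2$. The interaction $u\sum_{i}\hat n_i(\hat n_i-1)$ equals $2u\hat J_z^2$ plus a constant, and $\M_{xx}>N$ certifies entanglement~\cite{PS}. Take $u>0$ and the center of the Bloch ball, $\bm\gamma=0$. There $\bm h=0$, and $\rho$ is diagonal in the eigenbasis of $\hat J_z$ with $p_m\propto e^{-2\beta um^2}$. Hence
\begin{equation}
S_{xx}=\frac14\sum_{m=-j}^{j-1}(p_m+p_{m+1})\big[j(j+1)-m(m+1)\big]\,\delta_{\beta u|2m+1|}.
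\end{equation}
Let $N\to\infty$ at fixed $\lambda=uN/T$. Then $m/\sqrt N$ becomes Gaussian with variance $1/(4\lambda)$, and the relevant $x$ are of order $N^{-1/2}$. Using $\tanh^2x\simeq x^2$, $d(x,0)\simeq x^2/3$, and dominated convergence, we find
\begin{equation}
\frac{4\Cov_{xx}}{N^2}\to\frac12,\qquad
\frac{\M_{xx}}N\to\frac\lambda2,\qquad
\frac{4\D_{xx}(0)}N\to\frac\lambda6,\qquad
\frac{\mathcal U_{xx}}N\to\frac\lambda2 .
\end{equation}
The pure-state relation, if applied here, would predict Heisenberg scaling. The true QFI is of order $N$ and detects entanglement for $T<uN/2$. The quantum variance certifies this for $T<uN/6$, and Eq.~\eqref{low} does so for $T<11uN/42$. Equation~\eqref{main} certifies it at least for $T<(uN/2)(K-9)/(K-1)$, which exhausts the true range as $K$ grows. (Because all relevant frequencies are small in this example, the $f$-sum bound of Ref.~\cite{Huo} is asymptotically tight as well.)

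\textit{Conclusion.---} We have extended the functional theory of the QFI from pure ground states to thermal equilibrium. We found that (i) \textit{derivatives of the 1-RDM functional with respect to the coupling strengths, including those of one probe particle, generate the QFIM at all temperatures}, and that (ii) \textit{the resulting error, of order $1/K$, is optimal}. As at zero temperature, the functional itself must be computed or approximated. Our results identify what an approximation has to capture in order to certify thermal entanglement: the second-order free energy of a single impurity as a function of its polarization.

\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{S1. Derivatives of the functional}

\textit{Proof of Eq.~\eqref{Dspec}.} Let $\hat X_\mu$ run over the $\hat J_a$ and the three Pauli operators, and let $m_\mu$ be their prescribed expectation values. Define
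\[
\Omega(\bm\ell,\bm u,\bm g)=-T\ln\Tr e^{-\beta(\hat W+\hat V+\bm\ell\cdot\hat{\bm X})}.
\]
The first derivatives of $\Omega$ are expectation values in the corresponding Gibbs state $\varrho$. Its second derivatives are $-\beta$ times the Duhamel covariances
\[
(B,B')=\int_0^1\Tr[\varrho^{\alpha}\,\delta B\,\varrho^{1-\alpha}\,\delta B']\,d\alpha .
\]
The matrix $(\hat X_\mu,\hat X_\nu)$ is positive definite, because the $\hat X_\mu$ and the identity are linearly independent.

At $\bm g=0$, the Gibbs state $\varrho=\rho[\bm\gamma]\otimes\eta$ with $\eta=e^{y\hat\sigma_z}/(2\cosh y)$ satisfies the constraints. By the implicit function theorem, $\nabla_{\bm\ell}\Omega=\bm m$ has an analytic solution $\bm\ell(\bm m,\bm u,\bm g)$ near this point. By the Gibbs variational principle, $\F=\Omega-\bm\ell\cdot\bm m$ there. Differentiation gives
\begin{equation}
\frac{\partial\F}{\partial u_{ab}}=\frac12\langle\{\hat J_a,\hat J_b\}\rangle,\qquad
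\F_{\bm m\bm m}=-\Omega_{\bm\ell\bm\ell}^{-1},\qquad
\F_{\bm g\bm g}=\Omega_{\bm g\bm g}-\Omega_{\bm g\bm\ell}\Omega_{\bm\ell\bm\ell}^{-1}\Omega_{\bm\ell\bm g}.
\end{equation}
The last expression is $-\beta$ times the Gram matrix of the components of $\hat J_a\hat\sigma_x$ orthogonal to all $\hat X_\mu$.

Write $\hat J_a\hat\sigma_x=\gamma_a\hat\sigma_x+\delta\hat J_a\hat\sigma_x$. In the product state, the second term is orthogonal to the system operators because $\langle\hat\sigma_x\rangle=0$. It is orthogonal to the probe operators because $\langle\delta\hat J_a\rangle=0$. Therefore
\[
T\,\partial_{g_a}\partial_{g_b}\F=-(\delta\hat J_a\hat\sigma_x,\delta\hat J_b\hat\sigma_x).
\]
With $t=2\alpha-1$ we have
\[
\Tr[\eta^\alpha\hat\sigma_x\eta^{1-\alpha}\hat\sigma_x]=\frac{\cosh ty}{\cosh y},\qquad
\frac{p_n^\alpha p_m^{1-\alpha}+p_m^\alpha p_n^{1-\alpha}}{p_n+p_m}=\frac{\cosh tx_{nm}}{\cosh x_{nm}} .
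\]
It follows that $T\F_{\bm g\bm g}=-\int\Lambda(x,y)\,dS(x)$, where
\begin{equation}\label{Lambda}
\Lambda(x,y)=\int_0^1\frac{\cosh tx\,\cosh ty}{\cosh x\,\cosh y}\,dt=\frac{x\tanh x-y\tanh y}{x^2-y^2}.
\end{equation}
Since $d(x,y)=\tanh(y)/y-\Lambda(x,y)$, Eq.~\eqref{Dspec} follows.

\textit{Proof of Eq.~\eqref{low}.} By Eq.~\eqref{Dspec}, $\mathcal U=4\int f\,dS$ with
\[
f(x)=\int_0^1(6-15t^2)\Big(1-\frac{\cosh tx}{\cosh x}\Big)dt .
\]
We compare Taylor coefficients. With sums over even $n\geq2$,
\[
\sinh^2x=\frac12\sum_n\frac{(2x)^n}{n!},\qquad
f(x)\cosh^2x=\frac12\sum_nb_n\frac{(2x)^n}{n!},
\]
where
\[
b_n=\int_0^1(6-15t^2)\Big[1-\Big(\frac{1+t}2\Big)^n-\Big(\frac{1-t}2\Big)^n\Big]dt
=1+\frac{6(3n+1)(n-2)}{(n+1)(n+2)(n+3)} .
\]
Clearly $b_n\geq1$. The inequality $b_n\leq21/11$ is equivalent to $(n-8)(10n^2-58n-24)\geq0$. Both factors are negative for $n=2,4,6$ and nonnegative for $n\geq8$. Thus $\tanh^2x\leq f(x)\leq\frac{21}{11}\tanh^2x$, as required.

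\textit{The limit $T\to0$.} Let $\rho_T$ be the minimizer in Eq.~\eqref{F0}, and let $\rho'$ minimize $\Tr[\rho\hat W]$ at the same $\bm\gamma$. With $\mathsf S$ the von Neumann entropy,
\[
0\leq\Tr[(\rho_T-\rho')\hat W]\leq T\,[\mathsf S(\rho_T)-\mathsf S(\rho')].
\]
Every limit point of $\rho_T$ is therefore an energy minimizer of largest entropy. This state is unique by strict concavity, so $\rho_T$ converges.

Both $\M_{ab}$ and $\D_{ab}(y)$ have the form $\sum_{nm}\Phi(p_n,p_m)\Re\langle n|\delta\hat J_a|m\rangle\langle m|\delta\hat J_b|n\rangle$ with $\Phi$ continuous on $[0,1]^2$. Such an expression is continuous in $\rho$, as one sees by approximating $\Phi$ uniformly by polynomials. For a pure state only $x=\infty$ contributes, and $d(\infty,y)=\tanh(y)/y$.

\subsection*{S2. Approximating $\tanh^2x$ with simple poles}

Put $\nu_k=k+\frac12$ and $q_k(x)=x^2/(x^2+\pi^2\nu_k^2)$ for $k\geq0$. Since $\sinh^2x\geq x^2$,
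\begin{equation}\label{qbound}
0\leq q_k(x)\leq\frac{x^2}{1+x^2}\leq\tanh^2x .
\end{equation}
For each integer $L\geq2$ we construct real $c_0,\dots,c_{L-1}$, with $\sum_kc_k=1$, such that $f_L=\sum_{k<L}c_kq_k$ obeys
\begin{equation}\label{fL}
|f_L(x)-\tanh^2x|\leq\frac{9}{\pi^2(L-\frac12)}\tanh^2x\qquad(x\in\mathbb R).
\end{equation}

\textit{An interpolation identity.} We use a form of Hermite's error formula for rational interpolation with prescribed poles~\cite{Walsh}. Let $s(w)$ be an even meromorphic function, real on the real axis and analytic for $|\Re w|<\frac12$, which decays exponentially at the ends of vertical strips. Let $\Psi$ be a real rational function with no zeros in $\Re w<0$, whose poles are simple and lie in $\Re w\leq-\frac12$. Integrating upward along $\Re\zeta=-\frac14$, define
\begin{equation}
I(w)=\int\frac{d\zeta}{2\pi i}\,\frac{s(\zeta)}{\Psi(\zeta)(w-\zeta)},\qquad
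R(w)=\int\frac{d\zeta}{2\pi i}\,\frac{s(\zeta)}{\Psi(\zeta)}\,\frac{\Psi(\zeta)-\Psi(w)}{w-\zeta}.
\end{equation}
The function $R$ is real and rational, with at most simple poles at those of $\Psi$. The sum $R+\Psi I$ equals $G(w)=\int\frac{d\zeta}{2\pi i}\,s(\zeta)/(w-\zeta)$. Cauchy's formula in the strip $|\Re\zeta|<\frac14$ gives $s(w)=G(w)+G(-w)$. Hence
\begin{equation}\label{identity}
s(w)-R(w)-R(-w)=2\Re[\Psi(w)I(w)],\qquad w=i\tau,\quad \tau=x/\pi\in\mathbb R .
\end{equation}

\textit{Construction.} Choose
\begin{equation}
s(w)=\frac1{\cos^2\pi w},\qquad
\Psi(w)=w^2\,\frac{\prod_{k=1}^{L-2}(\nu_k-w)}{\prod_{k=0}^{L-1}(\nu_k+w)},
\end{equation}
so that $s(i\tau)=\sech^2x$. Set $f_L(x)=1-R(i\tau)-R(-i\tau)$. Then $f_L-\tanh^2x=2\Re[\Psi I]$, which vanishes at $x=0$. Since $\Psi$ is bounded at infinity, $R$ vanishes there and $f_L(\infty)=1$. Thus $f_L=\sum_{k<L}c_kq_k$ with $\sum_kc_k=1$. Comparing residues gives
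\begin{equation}\label{ck}
c_k=\frac{\operatorname{Res}_{-\nu_k}\Psi}{i\pi\nu_k}
\int_{\Re\zeta=-1/4}\frac{d\zeta}{(\zeta+\nu_k)\,\Psi(\zeta)\cos^2\pi\zeta}.
\end{equation}

\textit{Error.} Shift the contour in $I$ to $\zeta=-1+iv$. The only pole crossed is $\zeta=-\frac12$. Near it, $1/\Psi\simeq4(\zeta+\frac12)$ and $s\simeq\pi^{-2}(\zeta+\frac12)^{-2}$, so it contributes $4/[\pi^2(w+\frac12)]$.

On the new line $s=\sech^2\pi v$, and the products in $\Psi$ telescope:
\[
\frac1{|\Psi(-1+iv)|}=\frac{(\frac14+v^2)\,|\frac32+iv|}{(1+v^2)\,|L-\frac12+iv|}.
\]
We also have
\begin{equation}\label{triangle}
|w+\tfrac12|\leq(1+|v|)\,|w-\zeta|,
\end{equation}
as well as $(1+|v|)|\frac32+iv|\leq\frac3{\sqrt2}(1+v^2)$ and $\int_{\mathbb R}(\frac14+v^2)\sech^2\pi v\,dv=\frac2{3\pi}$. Together these give
\[
|(w+\tfrac12)I(w)|\leq\frac4{\pi^2}+\frac1{\sqrt2\,\pi^2(L-\frac12)}\leq\frac9{2\pi^2}.
\]
On the imaginary axis, $|\Psi(w)|=\tau^2/(|w+\frac12|\,|w+L-\frac12|)$. Therefore $2|\Psi I|\leq9q_0(x)/[\pi^2(L-\frac12)]$, and Eq.~\eqref{fL} follows from Eq.~\eqref{qbound}.

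\textit{Size of the coefficients.} Let $z_k=i\pi\nu_k$ and define
\begin{equation}\label{blaschke}
B(z)=\prod_{k<L}\frac{z-z_k}{z+z_k},\qquad\text{so that}\qquad
\frac1{|B'(z_k)|}=\pi L\binom{L+k}k\binom{L-1}k .
\end{equation}
Equation~\eqref{fL} implies $|f_L-1|\leq1$ on the real axis. The function $B\,(f_L-1)$ is bounded and analytic in the upper half-plane, so its modulus is at most $1$ there. At $z_k$ this modulus equals $\frac\pi2\nu_k|c_kB'(z_k)|$. Hence
\begin{equation}\label{csum}
\sum_{k<L}2\nu_k|c_k|\leq4L\sum_{k<L}2^{L+k}\binom{L-1}k=\frac43L\,6^L .
\end{equation}

\subsection*{S3. The weights and the proof of result (i)}

Insert the expansion $\tanh(x)/x=\sum_{k\geq0}2/(x^2+\pi^2\nu_k^2)$ into Eq.~\eqref{Lambda}. This gives
\begin{equation}\label{dseries}
d(x,y)=\sum_{k\geq0}\frac{2\,q_k(x)}{y^2+\pi^2\nu_k^2}.
\end{equation}
Let $L=\lfloor K/4\rfloor\geq2$. Take $c_k$ from Eq.~\eqref{ck} for $k<L$, and set $c_k=0$ for $L\leq k<K$. Define $\tilde\kappa_j$ by the linear system
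\begin{equation}\label{cauchy}
Q(\nu_k^2)=c_k\quad(0\leq k<K),\qquad Q(v)=\sum_{j=1}^K\frac{2\tilde\kappa_j}{y_j^2+\pi^2v},
\end{equation}
whose matrix is an invertible Cauchy matrix. The weights are
\begin{equation}\label{kappa}
\kappa_j=\tilde\kappa_j-\delta_{j1}\,\theta\,\frac{y_1}{\tanh y_1},\qquad
\theta=\sum_j\tilde\kappa_j\frac{\tanh y_j}{y_j}-1=\sum_{m\geq K}Q(\nu_m^2).
\end{equation}
They satisfy the normalization stated in (i).

By Eq.~\eqref{dseries}, the function $\bar q(x)=d(x,y_1)\,y_1/\tanh y_1$ is a convex combination of the $q_k$, and
\begin{equation}\label{split}
\sum_j\kappa_jd(x,y_j)=f_L(x)+\sum_{m\geq K}Q(\nu_m^2)\,[q_m(x)-\bar q(x)].
\end{equation}
Each bracket has modulus at most $\tanh^2x$, by Eq.~\eqref{qbound}. It remains to bound $\sum_{m\geq K}|Q(\nu_m^2)|$.

Let $Y(v)=\prod_j(v+y_j^2/\pi^2)$. Since $QY$ is a polynomial of degree less than $K$, Lagrange's formula gives
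\[
Q(v)=\sum_{k<L}c_k\frac{Y(\nu_k^2)}{Y(v)}\prod_{l<K,\;l\neq k}\frac{v-\nu_l^2}{\nu_k^2-\nu_l^2}.
\]
We have $y_j\leq K/8\leq\pi L/4$, so $Y(\nu_k^2)\leq(17L^2/16)^K$ for $k<L$. For $v\geq\nu_K^2$, the product of the numerators is at most $v^{K-1}$, while $Y(v)\geq v^K$. The product of the denominators has modulus
\[
\frac{(K-1-k)!\,(K+k)!}{2\nu_k}\geq\frac{(K-1)!\,K!}{2\nu_k}.
\]
Now use $\sum_{m\geq K}\nu_m^{-2}\leq1/K$, Eq.~\eqref{csum}, the bound $K!^2\geq2\pi K(K/e)^{2K}$, and $K\geq4L$. We obtain
\[
\sum_{m\geq K}|Q(\nu_m^2)|\leq\frac43L\,6^L\,\frac{(17L^2/16)^K}{K!^2}
\leq\frac1{6\pi}\left[6\Big(\frac{17e^2}{256}\Big)^4\right]^L
\leq\frac{0.35^L}{6\pi}\leq\frac{0.01}{L-\frac12}.
\]
Since $9/\pi^2+0.01<1$ and $L-\frac12\geq(K-5)/4$, Eqs.~\eqref{fL} and \eqref{split} yield
\[
\Big|\sum_j\kappa_jd(x,y_j)-\tanh^2x\Big|\leq\frac4{K-5}\tanh^2x .
\]
Integration against $4\,dS$ proves Eq.~\eqref{main}.

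\subsection*{S4. Reduction of result (ii) to linear formulas}

Let $\mathcal V$ be the real span of the kernels of the data. These are the constant $1$, the real and imaginary parts of the $d(x,y_j)$, and the kernels of the chosen sum rules. We claim that
\begin{equation}\label{dual}
\varepsilon^*=\inf_{f\in\mathcal V}\;\sup_{x>0}\frac{|f(x)-\tanh^2x|}{\tanh^2x}.
\end{equation}
The linear formulas $4\int f\,dS$ give the inequality ``$\leq$''. For the converse we use the standard duality argument of optimal recovery~\cite{MR}.

Let $\varepsilon\geq0$ be smaller than the right-hand side. Give the finitely supported signed measures on $(0,\infty)$ the norm $\|\mu\|=\int\tanh^2x\,|d\mu|$. Suppose that $|\int\tanh^2x\,d\mu|\leq\varepsilon\|\mu\|$ for all $\mu$ that annihilate $\mathcal V$. By the Hahn-Banach theorem, this restricted functional has an extension of norm at most $\varepsilon$. The extension differs from $\int\tanh^2x\,d\mu$ by $\int f\,d\mu$ for some $f\in\mathcal V$. Evaluation on point masses gives $|f-\tanh^2x|\leq\varepsilon\tanh^2x$, a contradiction. There is thus a measure $\mu=\mu_+-\mu_-$ whose positive and negative parts have the same data, while $\M_\pm=4\int\tanh^2x\,d\mu_\pm$ satisfy
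\begin{equation}\label{pair}
|\M_+-\M_-|>\varepsilon\,(\M_++\M_-).
\end{equation}

We now realize $\mu_\pm$ physically. They have equal mass, which we scale to $\frac14$. After splitting atoms if necessary, both consist of $m$ point masses. Take two spin-$\frac12$ fermions on a ring of $2m+1$ sites without hopping, and let $\hat A$ be the $x$ component of their total spin. Let their energy be $V_0$ on the same site and $V_r+Tx_r\sigma_1^z\sigma_2^z$ at distance $r=1,\dots,m$.

The operator $\hat A$ annihilates a doubly occupied site, and otherwise flips one spin. Hence $S=\frac12\sum_{r\geq1}P_r\delta_{x_r}$, where $P_r$ is the probability of distance $r$. The $V_r$ can be chosen to give any positive probabilities $P_0,\dots,P_m$, so both $\mu_+$ and $\mu_-$ occur. In both cases the Gibbs state is diagonal in the occupation basis and invariant under translations and spin reversal, so the 1-RDM is the same multiple of the identity. Any reconstruction therefore returns the same value for the two systems. By Eq.~\eqref{pair}, its relative error exceeds $\varepsilon$ for one of them. This proves Eq.~\eqref{dual}.

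The sum-rule kernels grow as distinct positive powers of $x$, and all other kernels are bounded. The sum rules thus have zero coefficient in every $f$ with finite error, and we omit them from now on.

For the single point $y=0$, a finite error forces $f=\kappa\,(1-\tanh(x)/x)$. The ratio $f/\tanh^2x$ tends to $\kappa/3$ at $0$ and to $\kappa$ at infinity, so $\varepsilon^*\geq\frac12$. The choice $\kappa=\frac32$ attains this value, by the inequalities $4\D(0)\leq\M\leq12\D(0)$~\cite{FR,Huo}.

\subsection*{S5. Proof of Eq.~\eqref{lower}}

\textit{Step 1: moderate growth limits the accuracy.} We show that for each $A>0$ there are $c_A>0$ and $L_A$ with the following property. If $L\geq L_A$ is an integer, and $g$ is entire with $|g(z)|\leq e^{AL}$ for $|z|\leq5L$, then
\begin{equation}\label{obstruction}
\epsilon:=\sup_{x\in\mathbb R}|E(x)|\geq\frac{c_A}L,\qquad E(z)=\tanh^2z-\frac{g(z)}{\cosh z}.
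\end{equation}
With $B$ from Eq.~\eqref{blaschke}, set
\[
\Xi(z)=\frac{B(z)}{(z+z_0)^2}\exp\Big(-\frac{Az^2}L+2\pi iAz\Big).
\]
We integrate $E\,\Xi$ around the rectangle with vertices $\pm\pi L$ and $\pm\pi L+i\pi L$, which lies in $|z|\leq5L$. At a point $z=x+iv$ of the rectangle, the exponential has modulus at most $e^{-Ax^2/L-\pi Av}$.

The lower side contributes at most $\epsilon\int dx/(x^2+\pi^2/4)=2\epsilon$. On the other three sides $|\cosh z|\geq1$ and $|\Xi|\leq e^{-\pi^2AL}$. They contribute at most $4\pi L(2+e^{AL})e^{-\pi^2AL}=o(1/L)$.

Inside, $E=(z-z_k)^{-2}+O(|z-z_k|^{-1})$ near each $z_k$ with $k<L$, and $\Xi(z_k)=0$. The residues are therefore $\Xi'(z_k)$, whatever $g$ is. Equation~\eqref{blaschke} gives $|B'(z_k)|\leq|B'(z_0)|=1/(\pi L)$, and the exponential decreases along the imaginary axis up to $i\pi L$. Thus $|\Xi'(z_k)|\leq|\Xi'(z_0)|/(k+1)^2$, and
\[
\Big|\sum_{k<L}\Xi'(z_k)\Big|\geq\Big(2-\frac{\pi^2}6\Big)|\Xi'(z_0)|
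\geq\Big(2-\frac{\pi^2}6\Big)\frac{e^{-\pi^2A}}{\pi^3L}.
\]
The residue theorem now gives Eq.~\eqref{obstruction}.

This also proves the claim about the size of the weights. For real $y$, Eq.~\eqref{Dspec} gives $|d(z,y)\cosh z|\leq2e^{|z|}$. If $\sum_j|\kappa_j|\leq e^L$ with $L\geq L_7$, Step 1 applies with $A=7$, and the error is at least $c_7/L$.

\textit{Step 2: $K$ data force moderate growth.} We adjoin the complex conjugates of the $y_j$, which at most doubles $K$. Let $f=\kappa_0+\sum_{j=1}^K\kappa_j\Lambda(\cdot,y_j)$ satisfy $|f|\leq2$ on $\mathbb R$. We show that the entire function $g=f\cosh$ obeys $|g|\leq e^{AK}$ on $|z|\leq5K$, with an absolute constant $A$. By Eq.~\eqref{Lambda},
\[
G(z):=g(z)\prod_j(z^2-y_j^2)=P_+(z)e^z+P_-(z)e^{-z},
\]
where $P_\pm$ are polynomials of degree at most $2K$.

We first prove a Tur\'an-type estimate~\cite{Turan} for $G$. Let $\omega(\xi)=[(\xi-e^{1/2})(\xi-e^{-1/2})]^{2K+1}$, and let
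\[
\sum_{l=0}^{4K+1}a_l(z)\,\xi^l=\oint\frac{d\zeta}{2\pi i}\,\frac{\zeta^{2z}}{\omega(\zeta)}\,\frac{\omega(\zeta)-\omega(\xi)}{\zeta-\xi}
\]
be the Hermite interpolant of $\xi^{2z}$ at the zeros of $\omega$. The contour is a fixed curve around $e^{\pm1/2}$ in $\Re\zeta>0$. The formula shows that $\sum_l|a_l(z)|\leq e^{A_1K}$ for $|z|\leq10K$, with an absolute $A_1$.

As a function of $\lambda$, the difference $e^{\lambda z}-\sum_la_l(z)e^{\lambda l/2}$ has zeros of order at least $2K+1$ at $\lambda=\pm1$. Differentiating there up to $2K$ times gives $G(z)=\sum_la_l(z)G(l/2)$. Hence
\[
\max_{|z|\leq10K}|G(z)|\leq e^{A_1K}\max_{0\leq l\leq4K+1}|G(l/2)| .
\]

Next we remove the $2K$ linear factors $z-b$, where $b=\pm y_j$. Put $r=10K$ and $r_b=\max(r,|b|)$. At the sample points, $|l/2-b|\leq2r_b$. The Poisson average of $\ln|\zeta-b|$ over $|\zeta|=r$, evaluated at $z$, equals $\ln|z-b|$ if $|b|\geq r$ and $\ln|r-\bar bz/r|$ otherwise. For $|z|\leq r/2$, both are at least $\ln(r_b/2)$. Since $\ln|g|$ is subharmonic, for $|z|\leq5K$ we get
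\[
|g(z)|\leq e^{A_1K}\,4^{2K}\max_l|g(l/2)|\leq e^{A_1K}\,4^{2K}\cdot2e^{2K+1}\leq e^{AK}.
\]

\textit{Conclusion.} Every $f\in\mathcal V$ with relative error at most $1$ is even and satisfies $|f|\leq2$. Steps 1 and 2 with $L=K$ show that its absolute error, and hence its relative error, is at least $c_A/K$ when $K\geq L_A$. Smaller $K$ are covered by adding points with zero weight. This proves Eq.~\eqref{lower}.

\subsection*{S6. Proof of Eq.~\eqref{sharp}}

Let $\mathcal R_K$ be the space of functions $p(x^2)/\prod_{n=1}^K(x^2+\pi^2n^2)$, with $p$ a real polynomial of degree at most $K$. Since $\Lambda(x,i\pi n)=x\tanh x/(x^2+\pi^2n^2)$, the elements of $\mathcal V$ are $f=\kappa-r(x)\tanh(x)/x$ with $r\in\mathcal R_K$. Their relative error is
\begin{equation}\label{relerr}
\frac{f-\tanh^2x}{\tanh^2x}=\frac{(\kappa-1)\,x\coth x+2x/\sinh2x-r(x)}{x\tanh x}.
\end{equation}
The formula is exact for pure states when $\kappa=1$. We solve this weighted approximation problem asymptotically by constructing an equioscillating error, in the classical manner of Chebyshev, Markov, and Bernstein~\cite{Achieser}.

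Call $\varphi$ \textit{admissible} if it is analytic in $\Re w>0$, continuous and nonzero on the closed half-plane including infinity, and positive on the positive axis. With $\tau=x/\pi$, define
\[
\omega_\varphi(x)=\frac{\tau^2|\varphi(i\tau)|}{|1+i\tau|},\qquad
e_K(\varphi)=\inf_{r\in\mathcal R_K}\;\sup_{x>0}\frac{|2x/\sinh2x-r(x)|}{\omega_\varphi(x)} .
\]
We claim that
\begin{equation}\label{eK}
\lim_{K\to\infty}Ke_K(\varphi)=\frac3{\varphi(1/2)} .
\end{equation}

\textit{Rational weights.} Suppose first that $\varphi$ is a finite real combination of $1$ and the functions $1/(w+n)$, $n\geq2$. For large $K$, apply Eq.~\eqref{identity} with
\[
s(w)=\frac{2\pi w}{\sin2\pi w},\qquad
\Psi(w)=\frac{w^2(\frac12-w)\,\varphi(-w)}{1+w}\prod_{n=2}^K\frac{n-w}{n+w}.
\]
Here $s(i\tau)=2x/\sinh2x$, and the poles of $\varphi(-w)$ are canceled by the product. Since $\Psi=O(w^2)$ at infinity, the polynomial part of $R$ has degree at most one. Therefore $r_K(x)=R(i\tau)+R(-i\tau)$ belongs to $\mathcal R_K$.

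Shift the contour in $I$ to $\zeta=-1+iv$. The pole of $s$ at $-1$ is canceled by the zero of $1/\Psi$. At $-\frac12$, the residue of $s$ is $\frac12$, and $\Psi(-\frac12)=(2K+1)\varphi(\frac12)/6$. On the new line,
\[
\prod_{n=2}^K\Big|\frac{n+\zeta}{n-\zeta}\Big|=\frac{|1+iv|\,|2+iv|}{|K+iv|\,|K+1+iv|}.
\]
With Eq.~\eqref{triangle} and the exponential decay of $s$, this gives $(w+\frac12)I(w)=3/[(2K+1)\varphi(\frac12)]+O(K^{-2})$, uniformly on the imaginary axis. Consequently,
\begin{equation}\label{equi}
\frac{2x/\sinh2x-r_K(x)}{\omega_\varphi(x)}=\frac{6}{(2K+1)\varphi(\frac12)}\Big[\cos\vartheta(\tau)+O(1/K)\Big],
\qquad\vartheta(\tau)=\arg\frac{\Psi(i\tau)}{\frac12+i\tau}.
\end{equation}
This proves the upper bound in Eq.~\eqref{eK}.

As $\tau$ runs from $0^+$ to $\infty$, the phase $\vartheta$ starts at $\pi$ and changes by $-(K+\frac12)\pi$. Indeed, each of the $K$ factors of the form $(b-w)/(b+w)$ contributes $-\pi$, the factor $1/(1+w)$ contributes $-\pi/2$, and the zero-free $\varphi$ contributes nothing. The bracket in Eq.~\eqref{equi} thus takes values of alternating sign and modulus $1-O(1/K)$ at $K+1$ positive points.

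Suppose that some $r\in\mathcal R_K$ had a weighted error smaller than that of $r_K$ at each of these points, and finite on $x>0$. Then $r-r_K$ would change sign $K$ times on $x>0$ and would also vanish at $0$. This is impossible, because its numerator has degree at most $K$ in $x^2$. The lower bound in Eq.~\eqref{eK} follows.

\textit{General weights.} The span of $1$ and the $1/(w+n)$, $n\geq2$, is uniformly dense among the functions analytic in the half-plane and continuous on its closure including infinity. To see this, let a boundary measure $\mu$ annihilate the span. Then $\int d\mu(w)/(w+\zeta)$ is bounded and analytic in $\Re\zeta>\frac12$ and vanishes at $2,3,\dots$. These zeros violate the Blaschke condition, so the function vanishes identically. Differentiating at $\zeta=1$ shows that $\mu$ annihilates all polynomials in $1/(1+w)$, which are dense.

The approximants of an admissible $\varphi$ can be taken real by symmetrization. They are eventually admissible, and the ratios of their weights to $\omega_\varphi$ tend uniformly to $1$. Hence Eq.~\eqref{eK} holds for every admissible $\varphi$.

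\textit{The upper bound.} The function
\[
\varphi_*(w)=\pi(1+w)\,\frac{\Gamma(\frac12+w)^2}{\Gamma(1+w)^2}
\]
is admissible, with $\varphi_*(\infty)=\pi$ and $\varphi_*(\frac12)=6$. The identities $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$ and $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$ give $\omega_{\varphi_*}(x)=x\tanh x$. By Eqs.~\eqref{relerr} and \eqref{eK}, the best error with $\kappa=1$ is $(1+o(1))/(2K)$.

\textit{The lower bound.} Let $f$ have relative error $\varepsilon$, with arbitrary $\kappa$. The limit $x\to\infty$ gives $|\kappa-1|\leq\varepsilon$. By its partial fraction expansion, $x\coth x$ is an element of $\mathcal R_K$ plus the tail
\[
t_K(x)=2\sum_{n>K}\frac{\tau^2}{\tau^2+n^2},\qquad
0\leq t_K(x)\leq\min\Big(\frac{2\tau^2}K,\;x\tanh x\Big).
\]
The second bound follows from $t_K\leq x\coth x-1\leq x\tanh x$. By Eq.~\eqref{relerr}, some $r\in\mathcal R_K$ therefore satisfies $|2x/\sinh2x-r|\leq\varepsilon\,(x\tanh x+t_K)$.

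Fix $\delta>0$ and let $\varphi_\delta(w)=(1+\delta)\varphi_*(w)(1+2\delta w)/(1+\delta w)$, which is admissible. The ratio $\omega_{\varphi_\delta}/(x\tanh x)$ is at least $1+\delta$ everywhere, and at least $2$ outside a bounded interval. On that interval, $t_K/(x\tanh x)\to0$ uniformly. For large $K$ we thus have $x\tanh x+t_K\leq\omega_{\varphi_\delta}$, and so $\varepsilon\geq e_K(\varphi_\delta)$. It follows that $\liminf K\varepsilon^*\geq3/\varphi_\delta(\frac12)$, which tends to $\frac12$ as $\delta\to0$. This proves Eq.~\eqref{sharp}.

\end{document}
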